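\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}

\begin{document}

\title{Time-dependent Bell inequalities in Wigner form:\\ optimal bounds and an exact criterion of locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the time-dependent Wigner inequality of Nikitin, Sotnikov and Toms. We first find the best bound that its hypotheses allow. We then drop its factorization hypothesis, which does not follow from locality, and derive inequalities valid for arbitrary local evolution and decay. For an observable that stays anticorrelated at equal times these inequalities are complete: they hold if and only if a local model exists for all measurement times at once. For spins in a magnetic field the violation grows from $9/16$ towards its maximal value $1$. For flavour measurements on neutral meson pairs we obtain a necessary and sufficient condition for locality in closed form, including $CP$ violation in mixing. The $K$ and $D$ pairs satisfy it, while the $B_d$ and $B_s$ pairs do not. Freely propagating kaons do violate the inequalities once their two-pion decays are recorded.
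\end{abstract}

\maketitle

\section{Introduction}

Can the correlations between two separated particles be explained by properties that each of them carries away from the source? The question goes back to Einstein, Podolsky and Rosen \cite{epr}. Bell \cite{bell} and Clauser, Horne, Shimony and Holt (CHSH) \cite{chsh} turned it into inequalities for correlators, and Wigner \cite{wigner} gave them a form that contains only probabilities. Time plays no part in these inequalities. In particle physics it cannot be ignored, since spins precess, flavours oscillate and particles decay before they are measured.

Time enters the Leggett--Garg inequalities \cite{lg} and their spatio-temporal hybrids \cite{das}, at the price of assuming non-invasive measurements. Nikitin, Sotnikov and Toms \cite{nst} took another route and combined Wigner's inequality with one-particle transition probabilities. Their approach was applied to mesons and developed in \cite{nst2,nt,en}. The inequality of \cite{nst} is only a necessary condition. It also requires each observable to evolve independently of the others, a postulate made explicit in \cite{en}.

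Neutral meson pairs have a literature of their own. Data consisting only of spontaneous decays always admit a local model \cite{beg,santos}, so a Bell test needs active measurements at freely chosen times. For active flavour measurements the usual tool is the CHSH inequality \cite{bbgh,hiesmayr,chen}. The numerical study \cite{bbgh} concluded that a violation requires $x=\Delta m/\Gamma>2.6$ for equal widths and $x>2.0$ for kaons, which leaves only the $B_s$ system. Violations for kaons have been obtained with projections onto $CP$ eigenstates \cite{uchiyama}, with regenerators \cite{regen}, with other initial states \cite{hiesmayr}, or with a bound computed from separable quantum states \cite{hetal}. Particular families of local models were studied in \cite{selleri,dg}. These works do not decide for which parameters the flavour correlations at all times admit a local model.

In Section \ref{sec:ineq} we put the inequality of \cite{nst} in its optimal form and then derive a replacement that needs no assumption on the dynamics. In Section \ref{sec:complete} we prove that the replacement is also sufficient for locality when one anticorrelated observable is measured at arbitrary times. Sections \ref{sec:spin}--\ref{sec:kaon} treat spins and mesons. They settle the question just raised and show that, for equal widths, the true threshold is $x=0$.

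Several of our tools are known. Chaining of Bell inequalities is due to Pearle and to Braunstein and Caves \cite{chain}, and its probability form appears in Hardy's ladder argument \cite{ladder}. Conditioning on events that precede the choice of settings is Popescu's idea \cite{popescu}. The comparison of first and second order terms near perfect anticorrelation is already in \cite{bell}, and flavour jumps fixed at the source appear in \cite{selleri}. Necessary and sufficient conditions for locality are known for certain finite sets of settings \cite{fine}. To our knowledge, the criterion for a continuum of times, the model that proves it, and the consequences for mesons are new.

\section{Bell inequalities in Wigner form for an evolving and decaying pair}
\label{sec:ineq}

Let particles ``1'' and ``2'' be produced at time $0$, and let $a$, $b$, $c$ be observables with values $\pm1$. Greek indices $\alpha,\beta,\gamma$ take the values $\pm$. We write $w(a^{(2)}_\alpha(t),b^{(1)}_\beta(u))$ for the probability, per produced pair, that particle 2 is found at time $t$ with $a=\alpha$ and particle 1 at time $u$ with $b=\beta$. An omitted time argument means time $0$.

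The derivation in \cite{nst} has two hypotheses. The first is that at time $0$ the values of $a$, $b$, $c$ have a joint distribution and are opposite for the two particles. The second is the factorization
\begin{equation}
\label{fact}
w\big(a^{(2)}_+(t),b^{(1)}_+(t)\big)=\sum_{\alpha,\beta}P_\alpha Q_\beta\, w\big(a^{(2)}_\alpha,b^{(1)}_\beta\big),
\end{equation}
where $P_\alpha=w(a^{(2)}_\alpha(0)\to a^{(2)}_+(t))$ and $Q_\beta=w(b^{(1)}_\beta(0)\to b^{(1)}_+(t))$ are transition probabilities. The result of \cite{nst} is
\begin{align}
\label{old}
w\big(a^{(2)}_+(t),b^{(1)}_+(t)\big)\le{}&(Q_++Q_-)\sum_\alpha P_\alpha\, w\big(a^{(2)}_\alpha,c^{(1)}_+\big)\nonumber\\
&+(P_++P_-)\sum_\beta Q_\beta\, w\big(c^{(2)}_+,b^{(1)}_\beta\big).
\end{align}

Let us first keep both hypotheses. Define the measurable quantities
\[
A_\gamma=w\big(a^{(2)}_+,c^{(1)}_\gamma\big),\qquad
B_\gamma=w\big(c^{(2)}_{-\gamma},b^{(1)}_+\big),\qquad
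C_\gamma=w\big(c^{(1)}_\gamma\big),
\]
put $A=A_++A_-$ and $B=B_++B_-$, and let
\begin{gather*}
\zeta_{\min}=\sum_\gamma\max\{0,A_\gamma+B_\gamma-C_\gamma\},\qquad
\zeta_{\max}=\sum_\gamma\min\{A_\gamma,B_\gamma\},\\
\Phi(\zeta)=P_+Q_+\zeta+P_+Q_-(A-\zeta)+P_-Q_+(B-\zeta)+P_-Q_-(1-A-B+\zeta).
\end{gather*}
Then
\begin{equation}
\label{sharp}
\min\{\Phi(\zeta_{\min}),\Phi(\zeta_{\max})\}\le
w\big(a^{(2)}_+(t),b^{(1)}_+(t)\big)\le
\max\{\Phi(\zeta_{\min}),\Phi(\zeta_{\max})\},
\end{equation}
and every value in this interval is attained by a model with the given $A_\gamma$, $B_\gamma$, $C_\gamma$, $P_\alpha$, $Q_\beta$.

To prove this, let $\zeta_\gamma$ be the probability that $a^{(2)}=b^{(1)}=+$ and $c^{(1)}=\gamma$. By anticorrelation of $c$, the four outcomes of $(a^{(2)},b^{(1)})$ together with $c^{(1)}=\gamma$ have probabilities
\[
\zeta_\gamma,\qquad A_\gamma-\zeta_\gamma,\qquad B_\gamma-\zeta_\gamma,\qquad C_\gamma-A_\gamma-B_\gamma+\zeta_\gamma .
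\]
They are non-negative exactly when $\max\{0,A_\gamma+B_\gamma-C_\gamma\}\le\zeta_\gamma\le\min\{A_\gamma,B_\gamma\}$, which are the classical Fr\'echet bounds. The right side of (\ref{fact}) equals $\Phi(\zeta_++\zeta_-)$, and $\Phi$ is affine, so (\ref{sharp}) follows. Conversely, any $\zeta_\pm$ within these bounds define a distribution of $(a^{(2)},b^{(1)},c^{(1)})$. Fix the other three values by anticorrelation and let $a^{(2)}$ and $b^{(1)}$ make independent transitions with probabilities $P_\alpha$ and $Q_\beta$. This model satisfies both hypotheses and attains $\Phi(\zeta_++\zeta_-)$.

Each of these models obeys (\ref{old}). Hence the upper bound in (\ref{sharp}) never exceeds that in (\ref{old}). Section \ref{sec:spin} shows that it can be strictly smaller.

The factorization (\ref{fact}) is not, however, a consequence of locality. Consider two classical particles for which $b$ and $c$ are independent fair coins, opposite for the two particles, and $a=c$. The values never change, and a particle with $c=\pm$ survives until $t$ with probability $h_\pm=e^{-\Gamma_\pm t}$, independently of its partner. Then $P_+=h_+$, $Q_+=(h_++h_-)/2$ and $P_-=Q_-=0$. Inequality (\ref{old}) becomes $h_+h_-/4\le h_+(h_++h_-)/8$, that is,
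\[
1\le e^{-(\Gamma_+-\Gamma_-)t}.
\]
This is the inequality found to be violated by $B$ mesons in \cite{nst}. Our classical pair violates it too when $\Gamma_+>\Gamma_-$.

We therefore abandon (\ref{fact}). By a \emph{local model} we mean one probability space $(\Omega,\mathcal F,w)$, independent of the observers' choices, on which the following random variables are defined for $i=1,2$:
\begin{itemize}
\item the decay time $T_i\in(0,\infty]$ of the undisturbed particle $i$, and its decay channel if that is recorded;
\item a value $n^{(i)}(t)=\pm1$ for every observable $n$ and every $t<T_i$.
\end{itemize}
A measurement of $n$ at time $t$ returns $n^{(i)}(t)$ if $t<T_i$, and ``decayed'' otherwise. Each particle is measured at most once, so the measurement may destroy it. Any local randomness is included in $\Omega$. That $T_i$ does not depend on the planned measurement expresses causality, because the decision to measure at $t$ can be postponed until $t$. No anticorrelation is assumed, and the evolution may have arbitrary memory.

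Fix times $t_0\le t'\le t$ for particle 2 and $t_0\le u'\le u$ for particle 1. Choose a partition $t'=s_0<\dots<s_N=t$, any observables $n_1,\dots,n_N$ of particle 1, which we call tags, and any times $r_k\le u$. Define
\begin{equation}
\label{J}
J_a=\sum_{k=1}^N\Big[w\big(a^{(2)}_-(s_{k-1}),n^{(1)}_{k-}(r_k)\big)+w\big(a^{(2)}_+(s_k),n^{(1)}_{k+}(r_k)\big)\Big],
\end{equation}
with $J_a=0$ if $t'=t$. Define $J_b$ in the same way for $b^{(1)}$ on $[u',u]$, with tags measured on particle 2 at times not exceeding $t$. Then every local model satisfies
\begin{align}
\label{main}
w\big(a^{(2)}_+(t),b^{(1)}_+(u)\big)\le{}&
w\big(a^{(2)}_+(t'),c^{(1)}_+(t_0)\big)+w\big(c^{(2)}_+(t_0),b^{(1)}_+(u')\big)\nonumber\\
&+w\big(c^{(2)}_-(t_0),c^{(1)}_-(t_0)\big)+J_a+J_b .
\end{align}

To prove (\ref{main}), take a point of $\Omega$ in the event on the left. There $T_2>t$ and $T_1>u$, so every variable on the right has a value $\pm1$. If $a^{(2)}(t')=-$, then $a^{(2)}(s_{k-1})=-$ and $a^{(2)}(s_k)=+$ for some $k$. Whatever the value of $n^{(1)}_k(r_k)$, the point then lies in one of the two events in the $k$th term of $J_a$. Similarly, if $b^{(1)}(u')=-$, it lies in one of the events of $J_b$. In the remaining case $a^{(2)}(t')=b^{(1)}(u')=+$. The point then lies in the first event on the right if $c^{(1)}(t_0)=+$, in the second if $c^{(2)}(t_0)=+$, and in the third otherwise. Subadditivity of $w$ gives (\ref{main}).

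The sums $J_a$ and $J_b$ take over the role of the transition probabilities. For example, let $a$ be anticorrelated at time $0$ and take $N=1$, $t'=r_1=0$, $n_1=a$. Then $J_a$ is the joint probability of $a^{(2)}(0)=-$ and $a^{(2)}(t)=+$. If all times coincide and $c$ is anticorrelated, (\ref{main}) is Wigner's inequality. One may interchange the particles in (\ref{main}), or the two values of any observable.

Two special cases will be used. Let $a$ be anticorrelated at $t_0$, and put $c=a$ and $u'=u$. The choices $t'=t$ and $t'=t_0$ give respectively
\begin{align}
w\big(a^{(2)}_\alpha(t),b^{(1)}_+(u)\big)&\le w\big(a^{(2)}_\alpha(t_0),b^{(1)}_+(u)\big)+w\big(a^{(2)}_\alpha(t),a^{(1)}_\alpha(t_0)\big),\label{short}\\
w\big(a^{(2)}_+(t),b^{(1)}_+(u)\big)&\le w\big(a^{(2)}_+(t_0),b^{(1)}_+(u)\big)+J_a .\label{long}
\end{align}
At $t_0=0$ no particle has decayed. Inequality (\ref{short}) is then an ordinary Clauser--Horne inequality \cite{ch} and does not need the causality assumption on $T_i$.

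Inequality (\ref{main}), together with its converse in the next section, is our main result.

\section{Completeness for a pair that stays anticorrelated}
\label{sec:complete}

Let each observer either measure the observable $a$ at a time of their choice or wait and record the decay time. Put
\[
w_{\alpha\beta}(t,u)=w\big(a^{(2)}_\alpha(t),a^{(1)}_\beta(u)\big),\qquad t,u\ge0 .
\]
These functions also fix the statistics of the decay times, both in quantum theory and in a local model, because summing over the value of $a$ gives the probability of survival. For instance,
\begin{equation}
\label{window}
w\big(a^{(2)}_\alpha(t),\ u<T_1\le v\big)=\sum_\beta\big[w_{\alpha\beta}(t,u)-w_{\alpha\beta}(t,v)\big].
\end{equation}
For a particle present at time $u$, the question ``will it decay in $(u,v]$?'' is itself a dichotomic observable.

Suppose that the $w_{\alpha\beta}$ are non-negative and twice continuously differentiable, and that
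\begin{equation}
\label{anti}
\sum_{\alpha,\beta}w_{\alpha\beta}(0,0)=1,\qquad w_{\alpha\alpha}(t,t)=0\quad\text{for all } t .
\end{equation}
\emph{Then the following three statements are equivalent.}
\begin{itemize}
\item[\textbf{a)}] One local model reproduces $w_{\alpha\beta}(t,u)$ for all $t$ and $u$.
\item[\textbf{b)}] Inequality (\ref{short}), and its version with the particles interchanged, holds for all $t,u\ge t_0\ge0$ when $b$ is $a$, $-a$, or decay in an interval $(u,v]$.
\item[\textbf{c)}] For all $\alpha$ and $\beta$,
\begin{equation}
\label{diff}
\begin{aligned}
\partial_t w_{\alpha\beta}&\le0, &\quad \partial_t\partial_u(w_{\alpha+}+w_{\alpha-})&\ge0 &&\text{for } t<u,\\
\partial_u w_{\alpha\beta}&\le0, &\quad \partial_t\partial_u(w_{+\beta}+w_{-\beta})&\ge0 &&\text{for } t>u.
\end{aligned}
\end{equation}
\end{itemize}

Section \ref{sec:ineq} shows that a) implies b).

To pass from b) to c), note that $w_{\alpha\alpha}$ attains its minimum $0$ on the diagonal. Its gradient therefore vanishes at $(t,t)$ for $t>0$, and by continuity at the origin. For $t=t_0+h$ the last term of (\ref{short}) is thus $O(h^2)$. Dividing by $h$ and letting $h\to0$ we get
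\begin{equation}
\label{mono}
\partial_t\, w\big(a^{(2)}_\alpha(t),b^{(1)}_+(u)\big)\le0\qquad\text{for } t<u .
\end{equation}
For $b=\pm a$ this is the first condition in (\ref{diff}). For decay in $(u,v]$ we insert (\ref{window}), divide by $v-u$ and let $v\to u$, which gives the second condition. Interchanging the particles gives the other two.

To pass from c) to a) we construct the model. Define
\[
F_\alpha(t,u)=w_{\alpha,-\alpha}(t,u)+
\begin{cases}
w_{\alpha\alpha}(t,u), & t\le u,\\
w_{-\alpha,-\alpha}(t,u), & t\ge u .
\end{cases}
\]
Both branches of the second term vanish on the diagonal together with their gradients, so $F_\alpha$ is continuously differentiable. By (\ref{diff}), $\partial_t\partial_uF_\alpha\ge0$ off the diagonal. The continuous function $\partial_tF_\alpha$ is therefore non-decreasing in $u$. It is non-positive for $u>t$, and hence for all $u$. In the same way $\partial_uF_\alpha\le0$.

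Thus $F_\alpha$ is continuous, non-negative and non-increasing in each variable, and its mixed increment over every rectangle is non-negative. Such a function is the joint survival function of a finite measure on $(0,\infty]^2$. By (\ref{anti}), $F_+(0,0)+F_-(0,0)=1$. So there are random variables $S=\pm1$, $T_1$ and $T_2$ with
\begin{equation}
\label{law}
w(S=\alpha,\ T_2>t,\ T_1>u)=F_\alpha(t,u).
\end{equation}
Let $\xi$ be independent of them and uniform on $[0,1]$. The source draws $(S,T_1,T_2,\xi)$ and gives a copy to each particle. Before $\min\{T_1,T_2\}$ we set $a^{(2)}=S$ and $a^{(1)}=-S$. At later times the surviving particle has its initial value, with the following exceptions:
\begin{equation}
\label{rule}
\begin{aligned}
a^{(1)}(u)&=S &&\text{if } T_2\le u<T_1\ \text{ and }\ \xi<\frac{\partial_tw_{SS}(T_2,u)}{\partial_tF_S(T_2,u)},\\
a^{(2)}(t)&=-S &&\text{if } T_1\le t<T_2\ \text{ and }\ \xi<\frac{\partial_uw_{-S,-S}(t,T_1)}{\partial_uF_S(t,T_1)} .
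\end{aligned}
\end{equation}
Each denominator is a sum of two non-positive terms, one of which is the numerator. The ratios therefore lie in $[0,1]$, with $0/0$ read as $0$. No signal is exchanged, since each particle has carried its partner's undisturbed decay time from the source.

It remains to compute the probabilities. Let $t\le u$. The event $a^{(2)}(t)=\alpha$, $a^{(1)}(u)=\beta$ requires $T_2>t$ and $T_1>u\ge t$, and hence $S=\alpha$. Its part with $T_2>u$ has probability $F_\alpha(u,u)$ if $\beta=-\alpha$ and zero otherwise. In both cases this equals $w_{\alpha\beta}(u,u)$. Now consider $T_2=s\in(t,u]$. By (\ref{law}), the density of $S=\alpha$, $T_2=s$, $T_1>u$ is $-\partial_sF_\alpha(s,u)$. By (\ref{rule}), the value $\beta$ then occurs with probability $\partial_sw_{\alpha\beta}(s,u)/\partial_sF_\alpha(s,u)$. Where the density vanishes, so does $\partial_sw_{\alpha\beta}$. The total is
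\[
w_{\alpha\beta}(u,u)-\int_t^u\partial_sw_{\alpha\beta}(s,u)\,ds=w_{\alpha\beta}(t,u).
\]
The case $t\ge u$ is symmetric, and the equivalence is proved.

In particular, data that satisfy (\ref{diff}) obey every Bell inequality for these measurements, however many times it involves.

\section{Non-relativistic example: spin precession in a magnetic field}
\label{sec:spin}

We return to the first example of \cite{nst}. A positron (``1'') and an electron (``2'') are produced in the spin singlet and move along a uniform magnetic field. Their spins rotate about the field in opposite senses, through the angle $2\omega t$ in time $t$. For axes $\vec n$ and $\vec m$ in the transverse plane, with $\theta_{mn}=\theta_m-\theta_n$,
\begin{equation}
\label{spin}
w\big(n^{(2)}_\alpha(t),m^{(1)}_\alpha(u)\big)=\frac12\sin^2\Big(\frac{\theta_{mn}}2+\omega(t+u)\Big).
\end{equation}
Also $P_+=Q_+=\cos^2\omega t$ and $P_-=Q_-=\sin^2\omega t$. Put
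\[
L=\sin^2\Big(\frac{\theta_{ba}}2+2\omega t\Big),\qquad
\sigma=\sin^2\frac{\theta_{ca}}2+\sin^2\frac{\theta_{bc}}2,\qquad
\kappa=\cos2\omega t .
\]
As in \cite{nst}, we multiply all inequalities by $2$. Then (\ref{old}) reads $L\le1-\kappa+\kappa\sigma$. The maximal violation given in \cite{nst} is $9/16$. It occurs at $\theta_{ca}=\theta_{bc}=2\omega t=\theta$, where $\cos2\theta=1/4$.

Consider first the optimal bound (\ref{sharp}). Here $\Phi(\zeta)=\frac14+\kappa^2(\zeta-\frac14)$, and $\zeta_{\max}=\sigma/2$ for $\sigma\le1$. Hence
\begin{equation}
L\le\frac12+\kappa^2\Big(\sigma-\frac12\Big).
\end{equation}
The right side is lower than the old one by $(1-\kappa)^2/2+\kappa(1-\kappa)\sigma$. At the point just quoted, $L=15/16$, $\kappa^2=5/8$ and $\sigma=1-\kappa$. The violation is $1/8+(5/8)^{3/2}\approx0.619$, with the same measurements and the same hypotheses.

Now consider (\ref{main}) with $t_0=t'=u'=0$, $u=t$ and $s_k=kt/N$. Measure all tags at time $0$, along the angles $\theta_a-\omega(s_{k-1}+s_k)$ in $J_a$ and $\theta_b+\omega(s_{k-1}+s_k)$ in $J_b$. By (\ref{spin}), each probability in (\ref{J}) equals $\frac12\sin^2(\omega t/2N)$. Therefore
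\begin{equation}
L\le\sigma+4N\sin^2\frac{\omega t}{2N}.
\end{equation}
Choose $\theta_{ca}=\theta_{bc}=\omega t/N=\pi/(4N+3)$. The left side then exceeds the right side by
\[
1-(4N+3)\sin^2\frac{\pi}{8N+6},
\]
which has the form familiar from chained inequalities \cite{chain}. For $N=1$ the excess is about $0.653$, already above $9/16$. As $N\to\infty$ it tends to $1$, which cannot be exceeded because $L\le1$. This gain requires more settings, but it does not use the factorization (\ref{fact}).

\section{An exact criterion for oscillations of neutral pseudoscalar mesons}
\label{sec:meson}

Let $a$ be the flavour, with $\ket{+}=\ket{M}$ and $\ket{-}=\ket{\bar M}$, and let the pair be produced in the antisymmetric flavour state. We use the usual $CPT$-invariant effective Hamiltonian. Its eigenstates $p\ket{M}\pm q\ket{\bar M}$, where $|p|^2+|q|^2=1$, have mean width $\Gamma$, width difference $\Delta\Gamma$ and mass difference $\Delta m$. Put
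\[
x=\frac{\Delta m}{\Gamma},\qquad y=\frac{\Delta\Gamma}{2\Gamma},\qquad \delta=|p|^2-|q|^2 .
\]
The one-meson evolution operator $U(\tau)$ has diagonal elements $g_+$ and off-diagonal elements $\bra{+}U\ket{-}=-(p/q)g_-$ and $\bra{-}U\ket{+}=-(q/p)g_-$. Here \cite{nst,pdg}
\[
|g_\pm(\tau)|^2=\tfrac12e^{-\Gamma\tau}\big(\cosh y\Gamma\tau\pm\cos x\Gamma\tau\big).
\]

The operator $U(t)\otimes U(t)$ multiplies the antisymmetric state by $\det U(t)$, and $|\det U(t)|^2=e^{-2\Gamma t}$. For $t\le u$ this gives
\begin{equation}
\label{steer}
w_{\alpha\beta}(t,u)=\tfrac12e^{-2\Gamma t}\,\big|\bra{\beta}U(u-t)\ket{-\alpha}\big|^2 .
\end{equation}
With $z=\Gamma(u-t)$ we obtain, for either order of the times,
\begin{equation}
\label{wmeson}
\begin{aligned}
w_{\alpha,-\alpha}&=\frac14\,e^{-\Gamma(t+u)}(\cosh yz+\cos xz),\\
w_{\alpha\alpha}&=\frac14\,\frac{1+\alpha\delta}{1-\alpha\delta}\,e^{-\Gamma(t+u)}(\cosh yz-\cos xz),\\
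w_{\alpha+}+w_{\alpha-}&=\frac{e^{-\Gamma(t+u)}}{2(1-\alpha\delta)}\,(\cosh yz-\alpha\delta\cos xz).
\end{aligned}
\end{equation}
These functions meet the assumptions of Section \ref{sec:complete}. They are symmetric under exchange of the particles, so only the first line of (\ref{diff}) has to be examined.

On a function $e^{-\Gamma(t+u)}g(z)$, the operator $\partial_t$ replaces $g$ by $-\Gamma(g+g')$, and $\partial_t\partial_u$ replaces it by $\Gamma^2(g-g'')$. The first condition in (\ref{diff}) thus becomes
\[
\cosh yz+y\sinh yz\pm(\cos xz-x\sin xz)\ge0 .
\]
The second becomes $(1-y^2)\cosh yz\ge|\delta|(1+x^2)|\cos xz|$, which holds for all $z\ge0$ if and only if it holds at $z=0$. We conclude that \emph{the flavour and decay-time correlations of the pair admit a local model if and only if}
\begin{gather}
|\cos xz-x\sin xz|\le\cosh yz+y\sinh yz\qquad\text{for all } z\ge0,\label{critA}\\
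|\delta|\,(1+x^2)\le1-y^2 .\label{critB}
\end{gather}
Both conditions already follow from (\ref{short}) at $t_0=0$. Their failure is therefore an ordinary Bell violation, independent of the causality assumption on $T_i$.

Two remarks decide (\ref{critA}) for the known mesons. First, its left side is at most $1+x^2z$ and its right side is at least $1+y^2z$, so it holds whenever $|x|\le|y|$. Second, for $x>0$ the left side reaches $\sqrt{1+x^2}$ at $z_*=(\pi-\arctan x)/x$. Hence for $y=0$ it fails for every $x\ne0$. With the measured parameters \cite{pdg} we find the following.

\begin{itemize}
\item \emph{$B_d$ pairs are non-local.} Here $x\approx0.77$, $|y|<0.02$ and $z_*\approx3.2$. At $z_*$ the left side of (\ref{critA}) is $1.26$ and the right side is below $1.01$.
\item \emph{$B_s$ pairs are non-local.} Here $x\approx27$ and $|y|\approx0.06$. At $z_*\approx0.06$ the left side is about $27$ and the right side is again below $1.01$.
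\item \emph{$D$ pairs are local.} Here $x\approx0.004$ is smaller than $|y|\approx0.006$, and $|\delta|<0.1$.
\item \emph{$K$ pairs are local.} In terms of the short- and long-lived widths, $\Delta m/\Gamma_S\approx0.474$ and $\Gamma_L/\Gamma_S\approx1.75\times10^{-3}$. So $x\approx0.946$ is smaller than $|y|\approx0.9965$. Condition (\ref{critB}) reads
\[
|\delta|\le\frac{\Gamma_S\Gamma_L}{\Gamma^2+\Delta m^2}\approx3.68\times10^{-3}.
\]
The measured value $\delta=(3.32\pm0.06)\times10^{-3}$ satisfies it with a margin of about $10\%$.
\end{itemize}

For the antisymmetric kaon state, then, no Bell inequality built from strangeness and decay times can be violated, even with $CP$ violation included. In particular, exceeding the separable-state bound of \cite{hetal} demonstrates entanglement but does not exclude all local models.

The result for $B_d$ differs from the numerical threshold $x>2.6$ of \cite{bbgh}. Indeed, (\ref{short}) with $t_0=0$, $\alpha=+$ and $b=a$ is equivalent to a CHSH inequality of the type studied there. For $y=0$ and $x\Gamma u=2\pi-\arctan x$ we have $\partial_tw_{++}(0,u)>0$. That inequality is therefore violated for every $x>0$ at sufficiently small $t$, although only slightly.

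The long form (\ref{long}) gives a larger effect. Take $y=\delta=0$, $t_0=0$, $b=-a$ and $t\le u$. Use $s_k=kt/N$, and let the tags be the flavour at the midpoints of the steps. With $h=t/2N$,
\[
J_a=\frac12\sin^2\frac{x\Gamma h}{2}\,\sum_{j=1}^{2N}e^{-(2j-1)\Gamma h}
\le\frac{x^2\,\Gamma t\,(1-e^{-2\Gamma t})}{32N}.
\]
Here we used $|\sin s|\le|s|$ and the fact that the sum equals $(1-e^{-2\Gamma t})/(2\sinh\Gamma h)$. For $x=0.77$, $\Gamma t=1$ and $\Gamma u=3.4$, inequality (\ref{long}) would require
\[
2.23\times10^{-3}\le1.12\times10^{-3}+\frac{0.0161}{N}.
\]
This is false for $N\ge15$. For large $N$ the left side is about twice the right side.

\section{Neutral kaons: violation through two-pion decays}
\label{sec:kaon}

The kaon model above reproduces decay times but says nothing about decay channels. Let $b^{(1)}_+(u)$ now mean that particle 1, left undisturbed, decays into a channel $f$ during $(u,v]$. Both observers still make a choice in (\ref{short}). One measures the flavour at $t_0$ or at $t$. The other measures it at $t_0$ or waits for the decay. The local models for purely passive data \cite{beg,santos} therefore do not apply.

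Let $I_{\beta\to f}(\tau)$ be the rate of decay into $f$ of a single meson that has flavour $\beta$ at $\tau=0$. Put $G_{\beta\to f}(\tau)=e^{2\Gamma\tau}I_{\beta\to f}(\tau)$. The argument that led to (\ref{steer}) gives, for $t\le u$,
\[
w\big(a^{(2)}_\alpha(t),b^{(1)}_+(u)\big)=\frac12\int_u^v e^{-2\Gamma s}\,G_{-\alpha\to f}(s-t)\,ds .
\]
Inequality (\ref{mono}) holds for this $b$ by the same derivation. Applying it at $t=0$ and letting $v\to u$, we find that a local model for the pair can exist only if
\begin{equation}
\label{G}
\frac{d}{d\tau}\Big[e^{2\Gamma\tau}I_{\beta\to f}(\tau)\Big]\ge0\qquad\text{for all }\tau>0,\ \beta\text{ and } f .
\end{equation}

For $K^0\to\pi^+\pi^-$ the standard decay law \cite{pdg} gives, up to a positive constant,
\[
G(\tau)=e^{\Gamma_L\tau}+|\eta|^2e^{\Gamma_S\tau}+2|\eta|\,e^{\Gamma\tau}\cos(\Delta m\,\tau-\phi),
\]
where $|\eta|\approx2.232\times10^{-3}$ and $\phi\approx43.5^\circ$. Term by term,
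\begin{align*}
G(5/\Gamma_S)&\approx1.009+0.001-0.002\approx1.01,\\
G(8/\Gamma_S)&\approx1.014+0.015-0.244\approx0.79 .
\end{align*}
Condition (\ref{G}) fails. Quantum theory thus predicts a violation of (\ref{short}) by the freely propagating antisymmetric kaon pair. Unlike \cite{uchiyama,regen}, it needs neither a projection onto $CP$ eigenstates nor a regenerator.

$CP$ violation is essential for this effect. Suppose that $CP$ is conserved, and that each recorded channel either is flavour-specific or shows no $K_S$--$K_L$ interference. Then the local model extends to the channels, as we now show.

Assume first that there are no flavour-specific channels. For $\delta=0$,
\[
F_\alpha(t,u)=\tfrac14\big(e^{-\Gamma_St-\Gamma_Lu}+e^{-\Gamma_Lt-\Gamma_Su}\big).
\]
We can therefore generate (\ref{law}) with two independent fair coins. One is $S$. The other labels one particle $K_S$ and its partner $K_L$. Each particle draws its decay time and channel from the width and branching ratios of its label. This gives the quantum statistics of double decays. By (\ref{rule}), each flavour value is $S$ times a function of $T_1$, $T_2$ and $\xi$. It is thus unbiased given the labels, decay times and channels, as quantum theory predicts when a flavour measurement is paired with such a decay. Pairs of flavour measurements are reproduced by Section \ref{sec:complete}.

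Flavour-specific channels, of total rate $\lambda$ for each flavour, act as a flavour measurement at an independent exponential time of rate $\lambda$. To include them, give each particle such a clock and use the preceding model with widths $\Gamma_S-\lambda$ and $\Gamma_L-\lambda$. That model exists because the sufficient condition $|x|\le|y|$ is the same as $2|\Delta m|\le|\Delta\Gamma|$, which does not involve $\lambda$.

\section{Conclusion}

Under the hypotheses of \cite{nst}, the best possible time-dependent bound is (\ref{sharp}). Without the factorization hypothesis it is replaced by (\ref{main}), which holds for any local evolution and decay. For an observable that stays anticorrelated, these inequalities are necessary and sufficient for a local model at all times. For neutral meson pairs they reduce to (\ref{critA}) and (\ref{critB}). Flavour and decay-time correlations are local for $K$ and $D$ and non-local for $B_d$ and $B_s$. Kaon pairs become non-local when their $CP$-violating decays are recorded.

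The sufficiency proof covers one exactly anticorrelated observable together with the decay times. We have no general criterion for several observables or for arbitrary decay channels. The meson violations are predictions for ideal active flavour measurements, which are inefficient for kaons and not available for $B$ or $D$ mesons \cite{hetal}. They do not require a measurement at the production point. Shifting all times by $t_0$ multiplies every meson probability in (\ref{short}) and (\ref{long}) by $e^{-2\Gamma t_0}$, so the violation persists at a lower rate. Whether it can be observed with realistic detectors remains open.

\end{document}
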